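\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\J}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}

\title[A De Giorgi-type theorem in a periodic medium]
{A De Giorgi-type theorem for non-local phase transitions in a periodic medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

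\begin{abstract}
We study the entire minimizers of a non-local Ginzburg-Landau energy of order $2s<1$ in a periodic medium. For the fractional Allen-Cahn equation with periodic coefficients of any contrast, we prove that every non-constant minimizer in $\R^3$ is plane-like: its interface lies in a strip of universal width. The same is true for monotone minimizers in $\R^4$ and, if $s$ is close to $1/2$, up to the classical dimensions $7$ and $8$. These facts follow from a Liouville theorem that holds in every dimension and for measurable kernels: a minimizer is plane-like as soon as one of its blow-downs is a Lipschitz epigraph or lies on one side of a hyperplane through the origin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that, in low dimension, long-range interactions force \emph{every} minimizing interface of a periodic medium to stay at bounded distance from a hyperplane.

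The model to keep in mind is
\begin{equation}\label{model}
(-\Delta)^s u=Q(x)\,(u-u^3)\quad\mbox{in }\R^n,
\end{equation}
where $Q$ is $\Z^n$-periodic and lies between two positive constants. Cozzi and Valdinoci~\cite{CV17} constructed, for each direction, a minimizing solution of~\eqref{model} whose interface is confined to a strip orthogonal to that direction. Such solutions are called \emph{plane-like}. They replace the one-dimensional layers, which in general do not exist when $Q$ is not constant. It is then natural to ask whether there are other minimizers. This is the form that De Giorgi's conjecture takes in a periodic medium. We answer the question in $\R^3$ for every $s\in(0,1/2)$, which is the range where the interface feels a non-local tension at all scales. No smallness is required of the oscillation of $Q$.

\smallskip

We now describe the setting. Throughout the paper, $n\ge2$ and $s\in(0,1/2)$. For a bounded set $\Omega\subset\R^n$ we let $\CC_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2$ and
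$$
\E(u;\Omega):=\frac12\iint_{\CC_\Omega}|u(x)-u(y)|^2K(x,y)\,dx\,dy+\int_\Omega W(x,u(x))\,dx .
$$
The kernel $K$ is measurable and, for some $\Lambda\ge\lambda>0$,
\begin{gather}
K(x,y)=K(y,x),\tag{K1}\label{K1}\\
\frac{\lambda}{|x-y|^{n+2s}}\le K(x,y)\le\frac{\Lambda}{|x-y|^{n+2s}},\tag{K2}\label{K2}\\
K(x+k,y+k)=K(x,y)\quad\mbox{for all }k\in\Z^n.\tag{K3}\label{K3}
\end{gather}
The potential $W:\R^n\times\R\to[0,+\infty)$ is measurable in $x$ and differentiable in $r$, and $W_r$ is locally bounded in $r$, uniformly in $x$. We assume that, for a positive function $\gamma$ and a constant $W^*$,
\begin{gather}
W(x,\pm1)=0,\tag{W1}\label{W1}\\
W(x,r)\ge\gamma(\theta)\quad\mbox{if }|r|\le\theta<1,\tag{W2}\label{W2}\\
W(x,r),\ |W_r(x,r)|\le W^*\quad\mbox{if }|r|\le1,\tag{W3}\label{W3}\\
W(x+k,r)=W(x,r)\quad\mbox{for all }k\in\Z^n.\tag{W4}\label{W4}
\end{gather}
We also ask that $W$ be semiconvex with non-degenerate wells: there are $\kappa>0$ and $\theta_0\in[1/2,1)$ such that, for $-1\le a<b\le1$,
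\begin{equation}\tag{W5}\label{W5}
\frac{W_r(x,b)-W_r(x,a)}{b-a}\ge
\begin{cases}
\kappa&\mbox{if }a\ge\theta_0\mbox{ or }b\le-\theta_0,\\
-W^*&\mbox{otherwise.}
\end{cases}
\end{equation}
Compared with~\cite{CV17}, we have added~\eqref{W5} and the lower bound in~\eqref{K2} for $|x-y|>1$. The potentials $Q(x)(1-r^2)^2$ and $Q(x)(1+\cos\pi r)$ are admissible. A constant is \emph{universal} if it depends only on $n,s,\lambda,\Lambda,W^*,\gamma,\kappa$ and $\theta_0$.

For our first theorem only, we require the kernel to be isotropic on average. Writing $a(x,y):=|x-y|^{n+2s}K(x,y)$, this means that
\begin{equation}\tag{K4}\label{K4}
a(Rx,Ry)\mbox{ tends weakly-}*\mbox{ in }L^\infty(\R^{2n})\mbox{ to a constant as }R\to+\infty.
\end{equation}
This holds for~\eqref{model}, and more generally whenever $a$ is periodic in $x$ and in $y$ separately.

\begin{definition}
A function $u:\R^n\to[-1,1]$ is a \emph{class~A minimizer} if, for each ball $\Omega$, the energy $\E(u;\Omega)$ is finite and does not exceed $\E(v;\Omega)$ whenever $v=u$ outside $\Omega$. A non-constant class~A minimizer is \emph{plane-like} if its zero set lies between two parallel hyperplanes.
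\end{definition}

Class~A minimizers are continuous (see Section~\ref{compsec}), so the zero set is well defined. Our main result is the following.

\begin{theorem}\label{DGthm}
There is an absolute constant $s_*\in(0,1/2)$ with the following property. Assume~\eqref{K1}--\eqref{K4} and~\eqref{W1}--\eqref{W5}, and let $u$ be a non-constant class~A minimizer. Then $u$ is plane-like in each of these cases:
\begin{enumerate}[(a)]
\item $n\le3$ and $s\in(0,1/2)$, or $n\le7$ and $s\in(s_*,1/2)$;
\item $u(\cdot+k)\ge u$ for some $k\in\Z^n\setminus\{0\}$, and either $n=4$ and $s\in(0,1/2)$, or $n=8$ and $s\in(s_*,1/2)$.
\end{enumerate}
\end{theorem}

The dimension enters only through the classification of the cones that minimize the fractional perimeter. In particular, the cases $n=3$ of~(a) and $n=4$ of~(b) with $s\le s_*$ rely on the recent preprint~\cite{T26} of Thompson. Any further result on such cones will extend Theorem~\ref{DGthm} accordingly. The reason is the next theorem, which has no restriction on $n$ and does not need~\eqref{K4}.

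We call a set $E\subseteq\R^n$ a \emph{blow-down} of $u$ if $u(R_j\,\cdot)\to\chi_E-\chi_{\R^n\setminus E}$ in $L^1_\loc(\R^n)$ along some sequence $R_j\to+\infty$. Sets that differ by a null set are identified.

\begin{theorem}\label{Liouthm}
Let $n\ge2$ and $s\in(0,1/2)$, and assume~\eqref{K1}--\eqref{K3} and~\eqref{W1}--\eqref{W5}. For a non-constant class~A minimizer $u$, the following are equivalent:
\begin{enumerate}[(i)]
\item $u$ is plane-like;
\item some blow-down of $u$ is a half-space;
\item some blow-down of $u$ is, up to a rotation, the epigraph of a Lipschitz function;
\item some blow-down of $u$, or its complement, lies on one side of a hyperplane through the origin.
\end{enumerate}
If they hold, there is a unit vector $\omega$, the \emph{direction} of $u$, such that
\begin{equation}\label{birk}
u(\cdot+k)\ge u\quad\mbox{for all }k\in\Z^n\mbox{ with }k\cdot\omega>0 .
\end{equation}
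Moreover, for each $\theta\in(0,1)$ there is $b\in\R$ for which
\begin{equation}\label{strip}
u<-\theta\ \mbox{ in }\{x\cdot\omega<b\},\qquad u>\theta\ \mbox{ in }\{x\cdot\omega>b+M_0\},
\end{equation}
where $M_0$ depends only on $\theta$ and on universal quantities.
\end{theorem}

The core of Theorem~\ref{Liouthm} is an estimate in a single ball. It says that an interface which is flat at a large scale is Lipschitz, with small constant, down to the scale of the period.

\begin{theorem}\label{flatthm}
Assume~\eqref{K1}--\eqref{K3} and~\eqref{W1}--\eqref{W5}, and let $\theta\in[\theta_0,1)$. There are $\beta=\beta(n,s)>0$ and $M_0>0$, the latter depending only on $\theta$ and on universal quantities, with the following property. Let $u$ be a class~A minimizer such that, for some unit vector $\omega$ and some $\varepsilon,R>0$,
\begin{equation}\label{flat}
u>\theta\ \mbox{ in }B_R\cap\{x\cdot\omega>\varepsilon R\},\qquad
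u<-\theta\ \mbox{ in }B_R\cap\{x\cdot\omega<-\varepsilon R\}.
\end{equation}
Then, for all $x,y\in B_{R/2}$ with $u(x)\ge-\theta$ and $u(y)\le\theta$,
\begin{equation}\label{lip}
(y-x)\cdot\omega\le M_0\big(1+\varepsilon^\beta|y-x|\big).
\end{equation}
\end{theorem}

Our last result concerns the translations that~\eqref{birk} leaves out, namely those in the lattice $\Gamma_\omega:=\{k\in\Z^n:k\cdot\omega=0\}$, and the mutual position of two minimizers.

\begin{theorem}\label{ordthm}
Assume~\eqref{K1}--\eqref{K3} and~\eqref{W1}--\eqref{W5}, and let $u,v$ be plane-like minimizers with the same direction $\omega$.
\begin{enumerate}[(a)]
\item If $u$ and $v$ are $\Gamma_\omega$-periodic, then $u\le v$ or $v\le u$ in $\R^n$.
\item If $\Gamma_\omega$ has rank at most one, then the integer translates of $u$ are totally ordered.
\end{enumerate}
\end{theorem}

For~\eqref{model} in $\R^3$, we conclude that each non-constant minimizer has a direction, and that it crosses none of its integer translates unless this direction is rational. In addition, all the minimizers with a given rationally independent direction form one ordered family.

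\medskip

Let us compare these results with the literature. In a homogeneous medium, the one-dimensional symmetry of asymptotically flat minimizers was proved by Savin for the Laplacian~\cite{S09} and for $s\ge1/2$~\cite{S18,S19}, and by Dipierro, Serra and Valdinoci~\cite{DSV20} for $s<1/2$. The equivalence of~(i) and~(ii) in Theorem~\ref{Liouthm} carries the last of these results, for minimizers, to periodic media and to measurable kernels.

In periodic media, the existence of plane-like minimizers goes back to Moser~\cite{M86}, Caffarelli and de la Llave~\cite{CdlL01} and Valdinoci~\cite{V04}. Non-local versions are in~\cite{CV17,CV18,P17,DNVV26}. Minimizers that are \emph{assumed} not to cross their translates were classified by Bangert~\cite{B87,B89}, and Theorem~\ref{ordthm} is modelled on his work. Much less has appeared on arbitrary minimizers. Moser and Struwe~\cite{MS92} proved a Liouville theorem for integrands that do not depend on the unknown, and asked whether minimizers of linear growth are plane-like in general. The implication (iii)$\,\Rightarrow\,$(i) gives a positive answer to the analogous question for non-local interfaces, in every dimension. For the periodic one-phase problem, Feldman~\cite{F22} showed that flat minimizers deviate sublinearly from a planar solution, and pointed out how difficult it is to reach a bounded deviation.

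\smallskip

The proofs in~\cite{S09,DSV20} slide barriers built from the one-dimensional layer. Here there is no such layer, and only integer translations are available. One could treat the medium as a perturbation of the limit problem, but the resulting errors grow with the scale and do not lead to a bounded width.

We therefore compare $u$ only with its own integer translates. Exchanging the values of two minimizers on a set leaves their total potential energy unchanged, whatever the medium is. Since $2s<1$, the discontinuity created by the exchange has a finite cost. On the other hand, the exchange removes part of the interaction between the regions where the two functions are ordered in opposite ways. This yields a comparison principle with no error term coming from the medium (Proposition~\ref{compprop}).

With this principle we show that monotonicity of the interface in a cone of directions at scale $\rho$ implies monotonicity at scale $\rho/2$ in a cone that is narrower by $\tau$. The only lower restriction on $\tau$ is $\tau\rho\ge C$, which is the angular resolution of the lattice. Because this restriction is sharp in order, summing the losses over all scales gives the bounded additive constant in~\eqref{lip}.

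Exchange arguments are classical in Aubry-Mather theory. The non-local gain produced by the minimum and the maximum of two competitors was exploited in~\cite{SV13,CSV19}, and the propagation of approximate monotonicity in a cone recalls Caffarelli's treatment of flat free boundaries~\cite{C89}. Other borrowed ideas are credited where they are used. We do not treat $s\ge1/2$, truncated kernels, or the ordering under $\Gamma_\omega$ when its rank is two or more.

\medskip

The paper is organized as follows. Section~\ref{compsec} contains the comparison principle and Section~\ref{denssec} a density estimate. Theorem~\ref{flatthm} is proved in Section~\ref{flatsec}. In Section~\ref{bdsec} we study the blow-downs, and in Section~\ref{mainsec} we deduce Theorems~\ref{Liouthm} and~\ref{DGthm}. Section~\ref{ordsec} is devoted to Theorem~\ref{ordthm}. An elementary estimate is postponed to the appendix.

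\section{A comparison principle}\label{compsec}

From now on we assume~\eqref{K1}--\eqref{K3} and~\eqref{W1}--\eqref{W5}, and we fix $\theta\in[\theta_0,1)$. Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $\theta$ and on universal quantities. We write
$$
\J f:=f(x)-f(y),\qquad A^c:=\R^n\setminus A,
$$
and integrals without a domain are taken over the whole space.

The constants $\pm1$ are class~A minimizers, and so are the integer translates of a class~A minimizer $u$. Such a $u$ satisfies
\begin{equation}\label{EL}
\iint\J u\J\zeta K+\int W_r(x,u)\,\zeta=0
\end{equation}
for every bounded $\zeta\in H^s(\R^n)$ with compact support. By~\cite[Corollary~2.2]{CV17}, which rests on~\cite{K09}, the function $u$ is H\"older continuous in $\R^n$, with universal exponent and norm. Comparison with the function equal to $-1$ in $B_r(x_0)$ and to $u$ elsewhere gives, as $2s<1$,
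\begin{equation}\label{energy}
\E(u;B_r(x_0))\le Cr^{n-2s}.
\end{equation}

We localize our estimates by means of the weights
$$
\Psi_D(x):=\Big(1+\frac{|x-x_0|^2}{D^2}\Big)^{-\frac{n+s}2},\qquad D>0,
$$
whose center $x_0$ will be clear from the context. By Lemma~\ref{weightlem} in the appendix, every bounded $f\ge0$ satisfies
\begin{equation}\label{weight}
\iint|\J{\Psi_D}|\,f(x)f(y)\,K\le CD^{-2s}\int f^2\,\Psi_D .
\end{equation}

In the rest of this section, $u$ and $v$ are class~A minimizers, and
\begin{equation}\label{notation}
\begin{gathered}
\varphi:=(u-v)_+,\qquad\psi:=(v-u)_+,\qquad g(x):=\int\psi(y)K(x,y)\,dy\in[0,+\infty],\\
Z:=\R^n\setminus\big(\{\min\{u,v\}>\theta\}\cup\{\max\{u,v\}<-\theta\}\big).
\end{gathered}
\end{equation}
Outside $Z$, the two functions are close to the same well. We start with the exchange inequality.

\begin{lemma}\label{swaplem}
For every Lipschitz function $\eta\ge0$ with compact support,
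\begin{equation}\label{swap}
2\int\varphi\,g\,\eta\le\iint|\J\eta|\,\varphi(x)\varphi(y)\,K .
\end{equation}
Moreover, for every $D>0$,
\begin{equation}\label{swapD}
\int\varphi\,g\,\Psi_D\le CD^{-2s}\int\varphi^2\,\Psi_D .
\end{equation}
\end{lemma}

\begin{proof}
Let $A:=\{\eta>t\}$ with $t>0$. Since $\iint|\J\eta|K<+\infty$, we have $\chi_A\in H^s(\R^n)$ for a.e.~$t$. For these $t$, the function $\xi:=\varphi\chi_A$ belongs to $H^s(\R^n)$.

We use $u-\xi$ and $v+\xi$ as competitors for $u$ and $v$. At each point they take the same two values as $u$ and $v$, so the sum of the potential energies does not change. Set $\zeta:=v-u+\xi=\psi-\varphi\chi_{A^c}$. As $\xi\zeta\equiv0$,
$$
\J{u-\xi}^2+\J{v+\xi}^2-\J u^2-\J v^2=2\J\xi\J\zeta=-2\xi(x)\zeta(y)-2\xi(y)\zeta(x).
$$
By minimality and~\eqref{K1}, we get $\iint\xi(x)\zeta(y)K\le0$. That is,
$$
\int_A\varphi\,g\le\int_A\int_{A^c}\varphi(x)\varphi(y)\,K .
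$$
Integration in $t$ gives~\eqref{swap}. To obtain~\eqref{swapD}, take $\eta=(\Psi_D-t)_+$, note that $|\J\eta|\le|\J{\Psi_D}|$, apply~\eqref{weight} and let $t\to0^+$.
\end{proof}

The convexity of the wells allows us to disregard the complement of $Z$.

\begin{lemma}\label{bulklem}
If $D\ge C$, then $\int\varphi^2\,\Psi_D\le C\int_Z\varphi^2\,\Psi_D$.
\end{lemma}

\begin{proof}
Let $\eta:=(\Psi_D-t)_+$ with $t>0$. Since $\varphi\psi\equiv0$, we have $\J\psi\J{\varphi\eta}\le0$. Hence
$$
\J{u-v}\J{\varphi\eta}\ge\J\varphi\J{\varphi\eta}
=\J{\varphi\sqrt\eta}^2-\varphi(x)\varphi(y)\J{\sqrt\eta}^2
\ge-\varphi(x)\varphi(y)\,|\J{\Psi_D}| .
$$
We test the equations~\eqref{EL} for $u$ and $v$ with $\varphi\eta$, subtract them and let $t\to0^+$. By~\eqref{W5} and~\eqref{weight},
$$
\kappa\int_{Z^c}\varphi^2\Psi_D-W^*\int_Z\varphi^2\Psi_D
\le\int\big(W_r(x,u)-W_r(x,v)\big)\varphi\,\Psi_D\le CD^{-2s}\int\varphi^2\Psi_D .
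$$
The claim follows once $CD^{-2s}\le\kappa/2$.
\end{proof}

If $u>\theta$ everywhere, Lemma~\ref{bulklem} applied to the pair $(1,u)$ gives $u\equiv1$. Likewise, $u<-\theta$ everywhere implies $u\equiv-1$. By continuity,
\begin{equation}\label{nonempty}
\{|u|\le\theta\}\ne\varnothing\quad\mbox{for every non-constant class~A minimizer }u.
\end{equation}

The two lemmata combine into the following statement. If $v$ exceeds $u$ by a definite amount somewhere near each point of $Z$, then $u$ can hardly exceed $v$.

\begin{proposition}\label{compprop}
There is $C_\star\ge1$, depending only on $\theta$ and on universal quantities, with the following property. Let $g_0\in(0,1]$ and $\ell>0$, and suppose that $g\ge g_0$ in $Z\cap B_\ell(x_0)$. Then
$$
\int_{B_D(x_0)}\varphi^2\le C\,D^{n+s}\ell^{-s},\qquad\mbox{where }D:=C_\star\,g_0^{-1/(2s)} .
$$
In particular, if $g$ is bounded below on $Z$ by a positive constant, then $u\le v$ in $\R^n$.
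\end{proposition}

\begin{proof}
By Lemma~\ref{bulklem}, the bound $\varphi\le2$ and~\eqref{swapD},
$$
\int\varphi^2\Psi_D\le\frac C{g_0}\int\varphi\,g\,\Psi_D+C\int_{B_\ell(x_0)^c}\Psi_D
\le\frac{C}{g_0D^{2s}}\int\varphi^2\Psi_D+CD^{n+s}\ell^{-s}.
$$
For $C_\star$ large, the first term on the right is absorbed. This proves the estimate, since $\Psi_D\ge c$ in $B_D(x_0)$. For the last claim, let $\ell\to+\infty$ and vary $x_0$.
\end{proof}

\section{A density estimate}\label{denssec}

Density estimates for non-local phase transitions are due to Savin and Valdinoci~\cite{SV14}, and were extended to heterogeneous media in~\cite{CV18}. For completeness, we give a short proof of the version needed here. A \emph{cell} is a cube $k+[0,1]^n$ with $k\in\Z^n$.

\begin{proposition}\label{densprop}
There are $c_0,r_0>0$, depending only on $\theta$ and on universal quantities, such that the following holds for every class~A minimizer $u$ and every $r\ge r_0$. If $u(x_0)\ge-\theta$, then $B_r(x_0)$ contains at least $c_0r^n$ cells on which $u>\theta$. If $u(x_0)\le\theta$, then it contains at least $c_0r^n$ cells on which $u<-\theta$.
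\end{proposition}

\begin{proof}
The two statements are symmetric, and we prove the first. Let $f:=1+u$, $U:=\{u>\theta\}$ and
$$
m(r):=r^{-n}\int_U\Psi_r .
$$
All balls and weights are centered at $x_0$. Replacing $u$ by $-1$ in a ball $A$, we obtain from minimality that
$$
\frac12\iint\J{f\chi_A}^2K+\int_AW(x,u)\le2\int_A\int_{A^c}f(x)f(y)\,K .
$$
We take $A=\{\Psi_r>t\}$ and integrate in $t\in(0,1)$. Note that $A\supseteq B_r$ for $t<2^{-(n+s)/2}$. The fractional Sobolev inequality and~\eqref{weight} then give
\begin{equation}\label{dens1}
c\,|U\cap B_r|^{\frac{n-2s}n}+\int W(x,u)\Psi_r\le Cr^{-2s}\int f^2\Psi_r .
\end{equation}
Since $W_r(x,-1)=0$, hypotheses~\eqref{W5} and~\eqref{W2} imply $f^2\le CW(x,u)+4\chi_U$. Hence there is a constant $r_1\ge1$ such that, for $r\ge r_1$, inequality~\eqref{dens1} yields
\begin{equation}\label{dens2}
\int f^2\Psi_r\le Cr^nm(r)\qquad\mbox{and}\qquad|U\cap B_r|\le Cr^nm(r)^{\frac n{n-2s}} .
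\end{equation}

Let $\sigma\in(0,1)$. Outside $B_r$ we have $\Psi_{\sigma r}\le C\sigma^{n+s}\Psi_r$. Therefore
$$
m(\sigma r)\le C\sigma^{-n}m(r)^{\frac n{n-2s}}+C\sigma^sm(r)\quad\mbox{for }r\ge r_1 .
$$
We fix first $\sigma$ and then $\mu>0$ so small that $m(\sigma r)\le m(r)$ whenever $r\ge r_1$ and $m(r)\le\mu$. For such an $r$, iteration gives $r'\in[r_1,r_1/\sigma)$ with $m(r')\le m(r)$. On the other hand, $f(x_0)\ge1-\theta$ and $f$ is uniformly H\"older continuous, so $\int f^2\Psi_{r'}\ge c$. By~\eqref{dens2}, $m(r')\ge c$. We have proved that $m(r)\ge c$ for all $r\ge r_1$.

The region outside $B_{Tr}$ contributes at most $CT^{-s}$ to $m(r)$. Choosing $T$ large and renaming the radius, we find that $|U\cap B_{r/2}|\ge cr^n$ for $r\ge C$. So at least $cr^n$ cells contained in $B_r$ meet $U$.

Finally, by H\"older continuity and~\eqref{W2}, we have $\int_{B_1(p)}W(x,u)\ge c$ whenever $|u(p)|\le\theta$. In view of~\eqref{energy}, at most $Cr^{n-2s}$ cells contained in $B_r$ meet $\{|u|\le\theta\}$. Any other cell that meets $U$ lies in $U$, and the claim follows for large $r$.
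\end{proof}

\section{Proof of Theorem~\ref{flatthm}}\label{flatsec}

Fix a class~A minimizer $u$ and a unit vector $\omega$. We call a pair of points $(x,y)$ \emph{reversed} if $u(x)\ge-\theta$ and $u(y)\le\theta$. For $\rho,t>0$ and $L\in\R$, we denote by $\mathcal P(\rho,t,L)$ the following statement, which is void if $L\le0$:
\begin{center}
no reversed pair $x,y\in B_L$ has $\ |y-x|\ge\rho\ $ and $\ (y-x)\cdot\omega\ge t\,|y-x|$.
\end{center}
It expresses that the phases are monotone in a cone of directions around $\omega$, at lengths above $\rho$. The next lemma halves this length.

\begin{lemma}\label{steplem}
Let $N:=\frac ns\big(1+\frac{n+s}{2s}\big)$. There is $C_0$, depending only on $\theta$ and on universal quantities, such that, for all $t,\tau\in(0,1]$ and $\rho\ge C_0/\tau$,
$$
\mathcal P(\rho,t,L)\quad\Longrightarrow\quad\mathcal P\big(\rho/2,\ t+\tau,\ L-C_0\tau^{-N}\rho\big).
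$$
\end{lemma}

\begin{proof}
We take $C_0\ge100\max\{r_0,1\}$. The constants $c,C$ below do not depend on $C_0$. Set
$$
r:=\frac{\tau\rho}{100}\ge\max\{r_0,1\},\qquad\ell:=\frac{C_0}2\tau^{-N}\rho\ge5\rho .
$$
Suppose that the conclusion fails for a reversed pair $x,y\in B_{L-2\ell}$, and let $z:=y-x$. Because $\mathcal P(\rho,t,L)$ holds,
$$
\rho/2\le|z|<\rho\qquad\mbox{and}\qquad z\cdot\omega\ge(t+\tau)|z| .
$$

\emph{Step 1: a translate that lies below $u$ on a large set.} By Proposition~\ref{densprop}, there are at least $c_0^2r^{2n}$ pairs of cells $(T,T')$ with
$$
T\subset B_r(x)\cap\{u>\theta\},\qquad T'\subset B_r(y)\cap\{u<-\theta\}.
$$
For each pair, $T'=T+k$ for some $k\in\Z^n$ with $|k-z|\le2r$. There are at most $Cr^n$ such vectors, so one of them serves for at least $cr^n$ pairs. We fix this $k$ and use the notation~\eqref{notation} with $v:=u(\cdot+k)$. On the corresponding cells $T$ we have $\varphi\ge2\theta\ge1$. Thus
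\begin{equation}\label{low}
\int_{B_r(x)}\varphi^2\ge c\,\tau^n\rho^n .
\end{equation}

\emph{Step 2: a lower bound for $g$.} Let $x'\in Z\cap B_\ell(x)$. By continuity, the segment from $x'$ to $x'+k$ contains a point $p$ with $|u(p)|\le\theta$. Let $q\in B_r(p)$. The two vectors $z_\pm:=3k\pm(q-p)$ satisfy $|z_\pm-3z|\le7r$. Hence
$$
|z_\pm|\ge\rho\qquad\mbox{and}\qquad z_\pm\cdot\omega-t|z_\pm|\ge3\tau|z|-14r>0 .
$$
The point $p$ and the points $q+ik$ with $|i|\le3$ lie in $B_{5\rho}(x')\subset B_L$. By $\mathcal P(\rho,t,L)$, neither $(p,q+3k)$ nor $(q-3k,p)$ is reversed. As $|u(p)|\le\theta$, this means that $u(q+3k)>\theta$ and $u(q-3k)<-\theta$. Consequently,
$$
\sum_{i=-3}^2\psi(q+ik)\ge u(q+3k)-u(q-3k)\ge1 .
$$
Integrating over $q\in B_r(p)$, we get $6\int_{B_{5\rho}(x')}\psi\ge|B_r|$. By~\eqref{K2},
$$
g\ge g_0:=c\,\tau^n\rho^{-2s}\quad\mbox{in }Z\cap B_\ell(x),
$$
where we may take $c\le1$.

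\emph{Step 3: conclusion.} We apply Proposition~\ref{compprop} with center $x$. Here $D=C\tau^{-n/(2s)}\rho\ge r$, and so
$$
\int_{B_r(x)}\varphi^2\le CD^{n+s}\ell^{-s}\le C\,C_0^{-s}\,\tau^{Ns-\frac{n(n+s)}{2s}}\rho^n=C\,C_0^{-s}\,\tau^n\rho^n .
$$
For $C_0$ large, this contradicts~\eqref{low}.
\end{proof}

We now iterate the lemma. The losses $\tau$ are largest at the two ends of the range of scales. At the top this keeps the domain from shrinking too much, and at the bottom it is required by the lattice.

\begin{proof}[Proof of Theorem~\ref{flatthm}]
Let $t\in(0,1/2]$. By~\eqref{flat}, a reversed pair in $B_R$ has $(y-x)\cdot\omega\le2\varepsilon R$. Hence $\mathcal P(\rho_0,t,R)$ holds with $\rho_0:=3\varepsilon R/t$.

Set $\rho_j:=2^{-j}\rho_0$, and let $J\ge0$ be the least integer with $\rho_J\le10C_0/t$. For $0\le j<J$, define
$$
\tau_j:=\frac t4\Big(\frac1{(j+1)^2}+\frac1{(J-j)^2}\Big).
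$$
Then $\sum_j\tau_j\le t$. If $J\ge1$, then $\rho_J>5C_0/t$. Since $2^m/m^2\ge8/9$ for all integers $m\ge1$,
$$
\tau_j\rho_j\ge\frac t4\,\frac{2^{J-j}}{(J-j)^2}\,\rho_J\ge C_0 .
$$
So Lemma~\ref{steplem} can be applied $J$ times, with parameters $\rho_j$ and $\tau_j$. The total loss in the radius is
$$
C_0\sum_{j<J}\tau_j^{-N}\rho_j\le C_0\,\rho_0\Big(\frac4t\Big)^N\sum_{j\ge0}\frac{(j+1)^{2N}}{2^j}=:C_1\,t^{-N-1}\varepsilon R .
$$
This is at most $R/2$ if $t\ge t_\varepsilon:=(2C_1\varepsilon)^\beta$, where $\beta:=1/(N+1)$. Therefore
\begin{equation}\label{Pfinal}
\mathcal P\big(10C_0/t,\ 2t,\ R/2\big)\quad\mbox{holds whenever }t_\varepsilon\le t\le1/2 .
\end{equation}

Let $x\ne y$ be a reversed pair in $B_{R/2}$, and choose $t:=\max\{t_\varepsilon,\,10C_0/|y-x|\}$. Then $(y-x)\cdot\omega\le2t|y-x|$. This follows from~\eqref{Pfinal} if $t\le1/2$, and is trivial otherwise. Hence
$$
(y-x)\cdot\omega\le20C_0+2t_\varepsilon|y-x|,
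$$
which is~\eqref{lip}.
\end{proof}

\section{Rigidity of the blow-downs}\label{bdsec}

In this section, $u$ is a non-constant class~A minimizer. We show that conditions~(iii) and~(iv) of Theorem~\ref{Liouthm} imply~(ii). For the standard fractional perimeter, results of this type can be found in~\cite{FaV19,CC19,DSV20,CFL21,CT26}. Here the limit kernel is only measurable and need not be homogeneous, so we give proofs.

\subsection{The limit problem}

Given an even Borel function $\bar K$ with
\begin{equation}\label{Kbar}
\lambda|z|^{-n-2s}\le\bar K(z)\le\Lambda|z|^{-n-2s}\quad\mbox{for all }z\ne0,
\end{equation}
we set
$$
\mathcal L(A,A'):=\int_A\int_{A'}\bar K(x-y),\qquad
\Per_{\bar K}(E;\Omega):=\iint_{(E\times E^c)\cap\CC_\Omega}\bar K(x-y).
$$
We say that $E$ \emph{minimizes} $\Per_{\bar K}$ if, for each ball $\Omega$, the quantity $\Per_{\bar K}(E;\Omega)$ is finite and does not exceed $\Per_{\bar K}(F;\Omega)$ for any $F$ that agrees with $E$ outside $\Omega$.

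\begin{lemma}\label{bdlem}
The function $u$ has at least one blow-down. Each blow-down $E$ minimizes $\Per_{\bar K}$ for some even $\bar K$ satisfying~\eqref{Kbar}, and
\begin{equation}\label{densE}
\min\{|B_r\cap E|,|B_r\setminus E|\}\ge c_0r^n\quad\mbox{for all }r>0 .
\end{equation}
Under~\eqref{K4}, one can take for $\bar K$ a multiple of $|z|^{-n-2s}$.
\end{lemma}

\begin{proof}
Let $u_R:=u(R\,\cdot)$. By~\eqref{energy}, the family $\{u_R\}$ is bounded in $H^s_\loc(\R^n)$, and $W(Rx,u_R)\to0$ in $L^1_\loc(\R^n)$ as $R\to+\infty$. By compactness and~\eqref{W2}, blow-downs exist. Estimate~\eqref{densE} follows from~\eqref{nonempty} and Proposition~\ref{densprop}.

Suppose that $u_j:=u_{R_j}\to\chi_E-\chi_{E^c}$. Along a subsequence, the convergence holds a.e.\ and $a_j(x,y):=a(R_jx,R_jy)$ converges weakly-$*$. By~\eqref{K3}, $a_j$ is invariant under $(x,y)\mapsto(x+h,y+h)$ for $h\in R_j^{-1}\Z^n$. So the limit is invariant for every $h\in\R^n$, and it has the form $\bar a(x-y)$ with $\bar a$ even and $\lambda\le\bar a\le\Lambda$. Let $\bar K(z):=\bar a(z)|z|^{-n-2s}$.

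Let $F$ agree with $E$ outside a ball $\Omega$, with $\Per_{\bar K}(F;\Omega)<+\infty$. Let $v_j$ be equal to $\chi_F-\chi_{F^c}$ in $\Omega$ and to $u_j$ elsewhere. As $W\ge0$ and $W(x,\pm1)=0$, minimality gives
$$
\iint_{\CC_\Omega}\frac{\J{u_j}^2}{|x-y|^{n+2s}}\,a_j\le\iint_{\CC_\Omega}\frac{\J{v_j}^2}{|x-y|^{n+2s}}\,a_j .
$$
The function $|x-y|^{-n-2s}$ is integrable on $\Omega\times\Omega^c$. Hence the fraction on the right converges in $L^1(\CC_\Omega)$, and the right-hand side tends to $8\Per_{\bar K}(F;\Omega)$. On the left we restrict the integral to $\{|x-y|>\delta\}$, pass to the limit in the same way, and let $\delta\to0^+$. This gives $\Per_{\bar K}(E;\Omega)\le\Per_{\bar K}(F;\Omega)$.
\end{proof}

\subsection{Minimizers on one side of a hyperplane}

\begin{proposition}\label{halfprop}
Let $E$ minimize $\Per_{\bar K}$ and satisfy~\eqref{densE}. If $E\subseteq\{x\cdot\omega>0\}$ for a unit vector $\omega$, then $E=\{x\cdot\omega>0\}$.
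\end{proposition}

\begin{proof}
Suppose not. For small $\delta>0$ and $t\in(0,1]$, let
$$
H:=\{x\cdot\omega>\delta\},\qquad G:=E\setminus H,\qquad A:=G\cap B_t .
$$
Comparing $E$ with $E\setminus A$, we get $\mathcal L(A,E^c)\le\mathcal L(A,E\setminus A)$. Hence
\begin{equation}\label{half1}
\mathcal L(A,H^c\setminus G)+\mathcal L(A,H\setminus E)\le\mathcal L(A,G\setminus A)+\mathcal L(A,H),
\end{equation}
and the left-hand side is finite.

Next we use the calibration of half-spaces from~\cite{C20,Pa20}. For $\mu>0$, the function $\sgn((y-x)\cdot\omega)\bar K(y-x)\chi_{\{|y-x|>\mu\}}$ is odd in $y-x$. Its integrals over $A\times\R^n$ and $A\times A$ therefore vanish, and so does its integral over $A\times A^c$. The sign equals $1$ on $A\times H$. Letting $\mu\to0^+$, we find
$$
\mathcal L(A,H)\le\mathcal L(A,H^c\setminus A)=\mathcal L(A,H^c\setminus G)+\mathcal L(A,G\setminus A).
$$
Together with~\eqref{half1}, this gives $\mathcal L(A,H\setminus E)\le2\mathcal L(A,G\setminus A)$. For all small $\delta$, the set $H\setminus E$ contains a fixed bounded set of positive measure. Writing $V(t):=|G\cap B_t|$, we obtain
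$$
V(t)\le C_E\,\mathcal L(G\cap B_t,G\setminus B_t),
$$
where $C_E$ denotes constants independent of $\delta$ and $t$.

We average over $t\in(r,r+h)\subset(0,1)$. A given pair $(x,y)$ contributes for a set of values of $t$ of length at most $|x-y|$. Since $G$ lies in a strip of width $\delta$, we have $\int_G|x-y|^{1-n-2s}\,dy\le C\delta^{1-2s}$ for $x\in G$. Thus
$$
V(r)\le C_E\,h^{-1}\delta^{1-2s}\,V(r+h).
$$
Fix an integer $m$ with $m(1-2s)>n$, and apply this $m$ times with $h=1/(2m)$. By~\eqref{densE},
$$
c_0\delta^n\le|E\cap B_\delta|\le V(1/2)\le(2mC_E)^m\,\delta^{m(1-2s)}\,|B_1| .
$$
This is false for small $\delta$.
\end{proof}

\subsection{Lipschitz epigraphs}

The next proof follows Moser's argument for minimal graphs with bounded gradient: the increments of the graph solve a linear equation with measurable coefficients.

\begin{proposition}\label{moserprop}
If $E=\{x_n>f(x')\}$ minimizes $\Per_{\bar K}$ and $f:\R^{n-1}\to\R$ is Lipschitz, then $f$ is affine.
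\end{proposition}

\begin{proof}
For $z'\in\R^{n-1}\setminus\{0\}$ and $d\in\R$, let
$$
\Phi(z',d):=\int_d^{+\infty}(\tau-d)\,\bar K(z',\tau)\,d\tau .
$$
The interaction between the part of $E$ over $x'$ and the part of $E^c$ over $y'$ is $\Phi(x'-y',\J f)$, where now $\J f=f(x')-f(y')$. Let $\zeta$ be Lipschitz with compact support in $\R^{n-1}$. By Fubini's theorem, replacing $f$ by $f+t\zeta$ changes the perimeter in a large ball by
$$
\iint\Big(\Phi\big(x'-y',\J f+t\J\zeta\big)-\Phi\big(x'-y',\J f\big)\Big)\,dx'dy' .
$$
We have $|\Phi_d(z',d)|\le C|z'|^{1-n-2s}$, and $|x'-y'|^{1-n-2s}|\J\zeta|$ is integrable. So we can differentiate at $t=0$ and find
$$
\iint\Phi_d\big(x'-y',\J f\big)\J\zeta\,dx'dy'=0 .
$$
The same identity holds for $f(\cdot+h)$, for any $h\in\R^{n-1}$. Subtracting, we see that the bounded Lipschitz function $w:=f(\cdot+h)-f$ satisfies
$$
\iint\J w\J\zeta\,\mathcal A=0,\qquad
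\mathcal A(x',y'):=\int_0^1\bar K\big(x'-y',\J f+\sigma\J w\big)\,d\sigma .
$$
The kernel $\mathcal A$ is symmetric. As $f$ is Lipschitz, $\mathcal A$ is comparable to $|x'-y'|^{-(n-1)-2s'}$, with $s':=s+1/2<1$. By mollification, the equation extends to all compactly supported $\zeta\in H^{s'}(\R^{n-1})$.

By~\cite[Theorem~2.1]{CV17}, bounded entire solutions of such an equation satisfy $\osc_{B_r}w\le C'r^\alpha\|w\|_{L^\infty}$ for small $r$. Here $C'$ and $\alpha>0$ depend only on the dimension, on $s'$ and on the bounds for $\mathcal A$. (That theorem is stated in dimension at least two. If $n=2$, we add a dummy variable and use the kernel $\mathcal A(x_1,y_1)|x_1-y_1|^{1+2s'}|x-y|^{-2-2s'}$ on $\R^2$, whose integral in $y_2$ is a multiple of $\mathcal A$.)

We apply this estimate to $w(R\,\cdot)$ and let $R\to+\infty$. It follows that $w$ is constant. Since $h$ is arbitrary, $f$ is affine.
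\end{proof}

\section{Proofs of Theorems~\ref{Liouthm} and~\ref{DGthm}}\label{mainsec}

\begin{proof}[Proof of Theorem~\ref{Liouthm}]
If~(i) holds, then $u$ has constant sign on each side of a strip. By~\eqref{densE}, every blow-down is a half-space, and~(ii) follows. By~\eqref{densE} again, the boundary of a half-space as in~(ii) contains the origin, so~(ii) implies~(iii) and~(iv). Conversely, each of~(iii) and~(iv) implies~(ii), by Lemma~\ref{bdlem} and Propositions~\ref{moserprop} and~\ref{halfprop}. Here we use that~\eqref{Kbar} is invariant under rotations and that the complement of a minimizer is a minimizer.

It remains to derive~\eqref{birk} and~\eqref{strip} from~(ii), since~\eqref{strip} implies~(i). It is enough to consider $\theta\ge\theta_0$. Let $\{x\cdot\omega>0\}$ be the blow-down along $R_j$, and fix $\varepsilon\in(0,1)$.

We claim that~\eqref{flat} holds with $R=R_j$ for all large $j$. Suppose that $u(x)\le\theta$ at a point $x\in B_{R_j}$ with $x\cdot\omega>\varepsilon R_j$. By Proposition~\ref{densprop}, $u<-\theta$ on a subset of $B_{2R_j}\cap\{x\cdot\omega>0\}$ of measure at least $c_0(\varepsilon R_j)^n$. For large $j$ this is incompatible with the convergence in $L^1_\loc$. The other half of~\eqref{flat} is analogous.

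We apply Theorem~\ref{flatthm}, let $j\to+\infty$ and then $\varepsilon\to0^+$. This gives
$$
(y-x)\cdot\omega\le M_0\quad\mbox{for all }x,y\in\R^n\mbox{ with }u(x)\ge-\theta\mbox{ and }u(y)\le\theta .
$$
By~\eqref{nonempty}, the number $b:=\inf\{x\cdot\omega:u(x)\ge-\theta\}$ is finite, and~\eqref{strip} follows.

Finally, let $k\in\Z^n$ with $k\cdot\omega>0$, and use~\eqref{notation} with $v:=u(\cdot+k)$. By~\eqref{strip}, the set $Z$ lies in a strip orthogonal to $\omega$. Hence there is an integer $m$ such that, for all $x\in Z$ and $q\in B_1(x)$,
$$
\sum_{i=-m}^{m-1}\psi(q+ik)\ge u(q+mk)-u(q-mk)\ge1 .
$$
Integrating in $q$ and using~\eqref{K2}, we see that $\inf_Zg>0$. Proposition~\ref{compprop} gives $u\le v$, which is~\eqref{birk}.
\end{proof}

For Theorem~\ref{DGthm} we need some known facts on the fractional perimeter of order $2s$, which corresponds to $\bar K(z)=|z|^{-n-2s}$. By a \emph{minimizing cone} we mean a cone, different from $\varnothing$ and $\R^n$, that minimizes it. Let $(\mathrm F_n)$ be the statement that all minimizing cones in $\R^n$ are half-spaces.

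\begin{enumerate}[(1)]
\item If $E\ne\varnothing,\R^n$ is a minimizer, then $E/R$ converges in $L^1_\loc$ to a minimizing cone along a sequence $R\to+\infty$. A set $E'\times\R$ is a minimizer if and only if $E'$ is. See~\cite{CRS10,FiV17}.
\item If $(\mathrm F_{n-1})$ holds, then minimizing cones in $\R^n$ are smooth away from the origin. This follows from the dimension reduction of~\cite{CRS10} and the higher regularity of~\cite{BFV14,FiV17}.
\item On the boundary $\Sigma$ of such a cone, each component $\nu_e:=\nu\cdot e$ of the inner normal solves the Jacobi equation
$$
2\,\mathrm{P.V.}\!\int_\Sigma\frac{\nu_e(y)-\nu_e(x)}{|x-y|^{n+2s}}\,d\mathcal H^{n-1}(y)
+\nu_e(x)\int_\Sigma\frac{|\nu(x)-\nu(y)|^2}{|x-y|^{n+2s}}\,d\mathcal H^{n-1}(y)=0
$$
at every $x\in\Sigma\setminus\{0\}$. See~\cite{CC19} or~\cite[Section~2.2]{T26}.
\item $(\mathrm F_2)$ holds for all $s\in(0,1/2)$, by~\cite{SV13}. There is $s_*<1/2$ such that $(\mathrm F_n)$ holds for $n\le7$ and $s\in(s_*,1/2)$, by~\cite{CaV13}.
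\item For all $s\in(0,1/2)$, stable cones in $\R^3$ that are smooth away from the origin are half-spaces. This is~\cite[Theorem~1.1]{T26}; the case of small $s$ is due to Tsiamis~\cite{Ts26}. In view of~(2) and~(4), $(\mathrm F_3)$ holds for all $s\in(0,1/2)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{DGthm}]
By Lemma~\ref{bdlem} and~\eqref{K4}, $u$ has a blow-down $E\ne\varnothing,\R^n$ that minimizes the fractional perimeter. Let $E_\infty$ be a minimizing cone obtained from $E$ as in~(1). By a diagonal argument, $E_\infty$ is also a blow-down of $u$.

In case~(a), $(\mathrm F_n)$ holds. So $E_\infty$ is a half-space, and Theorem~\ref{Liouthm} applies.

In case~(b), $(\mathrm F_{n-1})$ holds, and $E_\infty$ is smooth away from the origin. Let $e:=k/|k|$. Since $u(\cdot+mk)\ge u$ for all positive integers $m$, we have $E_\infty+te\subseteq E_\infty$ for all $t>0$. Thus $\nu_e\ge0$.

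If $\nu_e$ vanishes at some point, then it vanishes identically, by~(3). In this case $E_\infty$ is a cylinder in the direction $e$, and it is a half-space by~(1) and $(\mathrm F_{n-1})$. Otherwise, by homogeneity, $\nu_e$ is bounded below by a positive constant. Then $\chi_{E_\infty}$ is non-decreasing in all directions close to $e$, so $E_\infty$ is a Lipschitz epigraph. In both cases Theorem~\ref{Liouthm} shows that $u$ is plane-like.
\end{proof}

\section{Proof of Theorem~\ref{ordthm}}\label{ordsec}

In this section the constants may also depend on $\omega$, $u$ and $v$. We write $\Gamma:=\Gamma_\omega$, and we identify $\R^n/\Gamma$ with a fundamental domain.

\subsection{Ordering of periodic minimizers}

We prove~(a), with the notation~\eqref{notation}. By~\eqref{birk} and periodicity, $u$ and $v$ do not decrease under the translations $j\in\Z^n$ with $j\cdot\omega\ge0$.

Suppose first that $u(x_0+k)<v(x_0)$ for some $x_0$ and some $k\in\Z^n$ with $k\cdot\omega>0$. Then $v\ge u(\cdot+k)+c$ in a ball $B$. If $j\in\Z^n$ and $0\le j\cdot\omega\le k\cdot\omega$, then
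$$
v(y+j)\ge v(y)\ge u(y+k)+c\ge u(y+j)+c\quad\mbox{for }y\in B .
$$
The set $Z$ lies in a strip orthogonal to $\omega$. Each of its points is within bounded distance of such a $j$: take a nearest lattice point and add a suitable multiple of $k$. Hence $\inf_Zg>0$, and $u\le v$ by Proposition~\ref{compprop}. The same argument applies with $u$ and $v$ interchanged.

We may therefore assume that $v\le u(\cdot+k)$ and $u\le v(\cdot+k)$ whenever $k\cdot\omega>0$. Then
$$
\max\{u,v\}(x+j)\le\min\{u,v\}(x+j')\quad\mbox{if }j,j'\in\Z^n\mbox{ and }j\cdot\omega<j'\cdot\omega .
$$
It follows that $\sum_{j\in\Z^n/\Gamma}|u-v|(x+j)\le2$. Integrating over a cell, we get $\int_{\R^n/\Gamma}|u-v|\le2$.

Let $d$ be the rank of $\Gamma$. For $D\ge1$ we have $\sum_{j\in\Gamma}\Psi_D(x+j)\le CD^d$ for all $x$. So the right-hand side of~\eqref{swapD} is at most $CD^{d-2s}$. If neither $\varphi$ nor $\psi$ vanished identically, then $\varphi g\ge c$ on a ball and on all its $\Gamma$-translates. The left-hand side of~\eqref{swapD} would then be at least $cD^d$, which is impossible for large $D$. This proves~(a).

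\subsection{The Birkhoff property}

We prove~(b). In view of~\eqref{birk}, we may assume that $\Gamma=\Z k$ with $k\ne0$, and we have to show that $u$ and $u(\cdot+k)$ are ordered. We use~\eqref{notation} with $v:=u(\cdot+k)$.

Let $h(x):=\osc_{j\in\Gamma}u(x+j)$. This function is $\Gamma$-periodic, and $\varphi\le h\le2$. By~\eqref{birk}, the ranges of $u(x+\cdot)$ on distinct cosets of $\Gamma$ in $\Z^n$ are ordered. As above, this gives $\int_{\R^n/\Gamma}h\le2$.

Let $\xi(x):=x\cdot k/|k|^2$. Each strip $\{m\le\xi<m+1\}$ is a fundamental domain of $\Gamma$. Summing over these strips, and using $h\le2$ near the singularity, we find
\begin{equation}\label{hbound}
\sup_{x\in\R^n}\int h(y)\,|x-y|^{1-n-2s}\,dy<+\infty .
\end{equation}
For $m\in\Z$, set $\sigma_m:=\min\{1,(\xi-m)_+\}$. Then $\sum_m|\J{\sigma_m}|=|\J\xi|\le|x-y|$. By periodicity and~\eqref{hbound},
\begin{equation}\label{dom}
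\iint|\J{\sigma_0}|\,h(x)h(y)\,K=\int_{\{0\le\xi<1\}}\int|\J\xi|\,h(x)h(y)\,K\,dy\,dx<+\infty .
\end{equation}

Let $m<m'$ and $\eta:=\sigma_m-\sigma_{m'}\ge0$. We apply~\eqref{swap} to $\eta\chi_T$, where $\chi_T(x):=\min\{1,(2-|x|/T)_+\}$. We have $|\J{\eta\chi_T}|\le|\J\eta|+\eta(x)|x-y|/T$. By~\eqref{hbound} and the integrability of $\eta h$, the contribution of the last term vanishes as $T\to+\infty$. Therefore
\begin{equation}\label{cuts}
2\int\varphi\,g\,(\sigma_m-\sigma_{m'})\le I(m)+I(m'),
\end{equation}
where
$$
I(m):=\iint|\J{\sigma_0}|\,\varphi(x+mk)\,\varphi(y+mk)\,K .
$$
By~\eqref{dom}, $I$ is bounded. Letting $m\to-\infty$ and $m'\to+\infty$, we deduce that
\begin{equation}\label{finite}
\iint\varphi(x)\psi(y)K<+\infty .
\end{equation}

Let $\mathcal U$ be the set of locally uniform limit points of $u(\cdot+mk)$ as $m\to+\infty$. By the H\"older estimate, $\mathcal U$ is non-empty and compact. It is also invariant under translation by $k$. Let $w\in\mathcal U$. By~\eqref{finite},~\eqref{K3} and Fatou's lemma, the positive and negative parts of $w(\cdot+k)-w$ have zero interaction in every ball. Hence this function has a sign. The sequence $w(\cdot+mk)$ is then monotone, and its limit is a $\Gamma$-periodic element of $\mathcal U$.

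Consequently, $\varphi(\cdot+m_i'k)\to0$ pointwise along some sequence $m_i'\to+\infty$. By~\eqref{dom} and dominated convergence, $I(m_i')\to0$. In the same way, $I(m_i)\to0$ along some sequence $m_i\to-\infty$. Now~\eqref{cuts} gives $\int\varphi g=0$. So $\varphi\equiv0$ or $\psi\equiv0$, and the proof of Theorem~\ref{ordthm} is complete.

\appendix

\section{An auxiliary estimate}

\begin{lemma}\label{weightlem}
For all $x\in\R^n$ and $D>0$,
$$
\int\frac{|\Psi_D(x)-\Psi_D(y)|}{|x-y|^{n+2s}}\,dy\le CD^{-2s}\,\Psi_D(x).
$$
Consequently,~\eqref{weight} holds.
\end{lemma}

\begin{proof}
By scaling and translation, we may take $D=1$ and $x_0=0$. Let $\varrho:=(1+|x|^2)^{1/2}$, so that $\Psi_1(x)=\varrho^{-n-s}$.

If $|y-x|\le\varrho/2$, then $|\J{\Psi_1}|\le C\Psi_1(x)|x-y|/\varrho$. As $2s<1$, this region contributes at most $C\varrho^{-2s}\Psi_1(x)$. The remaining region contributes at most
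$$
C\varrho^{-2s}\Psi_1(x)+C\varrho^{-n-2s}\int\Psi_1\le C\Psi_1(x).
$$
Estimate~\eqref{weight} then follows from $2f(x)f(y)\le f(x)^2+f(y)^2$, together with~\eqref{K1} and~\eqref{K2}.
\end{proof}

\end{document}
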